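# Dynamic alpha-invariants of Du Val del Pezzo surfaces with arbitrary anticanonical boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dynamic alpha-invariant $\alpha(S,(1-\beta)C)$ is known when $S$ is a smooth complex del Pezzo surface and $C$ is a smooth anticanonical curve. We give a formula for it when $S$ has Du Val singularities, $C$ is any anticanonical curve, possibly reducible or non-reduced, and the characteristic is arbitrary. The invariant is always detected after at most three blow-ups of the minimal resolution. It is attained by $C$, by a divisor supported on rational curves of degree at most $3$, or by a cuspidal anticanonical curve on a surface of degree $4$. The last possibility does occur, and there is no such degree bound if $C$ is only a $\mathbb Q$-divisor.

## 1. Introduction

### 1.1. The dynamic α-invariant

We work over an algebraically closed field of any characteristic. Let $S$ be a del Pezzo surface of degree $d=K_S^2$ with at worst Du Val singularities. Let $C\in|-K_S|$, and let $\beta\in(0,1]$ be a real number such that $(S,(1-\beta)C)$ is klt. For an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_S$ put
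$$\lambda(D)=\max\{\lambda : (S,(1-\beta)C+\lambda\beta D)\text{ is log canonical}\}.$$
The **dynamic α-invariant** is $\alpha=\alpha(S,(1-\beta)C)=\inf_D\lambda(D)$. Note that $\alpha\le\lambda(C)\le1$.

Suppose that $S$ and $C$ are smooth and defined over $\mathbb C$. Then $\alpha>\frac23$ gives a Kähler–Einstein metric with angle $2\pi\beta$ along $C$ [JMR]. Martinez-Garcia computed $\alpha$ in this setting, one degree at a time [Mar1, Chapter 4]. Cheltsov and Martinez-Garcia put the answer in a uniform shape: $\alpha$ is attained by $C$ or by a member of $|-K_S|$ whose components are rational curves of degree at most $3$ [CM, Theorem 1.12]. Jeong and Park have since found the exact range of angles for these pairs [JP].

Without a boundary, that is for $\beta=1$, more general surfaces have been treated. Complex Du Val surfaces were handled according to their singularities by Cheltsov, Park–Won and Cheltsov–Kosta [Che, PW, CK]. Smooth surfaces in positive characteristic were handled in [Mar2].

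**Question 1.1.** Is there one formula for $\alpha(S,(1-\beta)C)$ that needs no smoothness of $S$ or $C$, and no assumption on the characteristic?

### 1.2. Main results

Let $X\to S$ be the minimal resolution. We identify anticanonical $\mathbb Q$-divisors on $S$, including $C$, with their pullbacks to $X$. This does not change $\lambda(D)$. The **degree** of a curve $Z\subset X$ is $\deg Z=-K_X\cdot Z$. For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy and put
$$T(E)=\sup\{\operatorname{ord}_ED : 0\le D\sim_{\mathbb Q}-K_X\}.$$

**Definition 1.2.** An effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}-K_X$ is **elementary** if one of the following holds:

1. $D=C$;
2. all components of $D$ are rational curves of degree at most $3$;
3. $d=4$ and $D\in|-K_X|$ is a cuspidal curve whose cusp is a singular point of $C$.

**Theorem 1.3.** *For all $S$, $C$ and $\beta$ as above,*
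$$\alpha(S,(1-\beta)C)=\min\{\lambda(D): D\text{ is elementary}\}=\min\left\{1,\ \min_E\frac{A(E)-(1-\beta)\operatorname{ord}_EC}{\beta\,T(E)}\right\}.$$
*Here $E$ runs over the curves on $X$ and the exceptional curves of weighted blow-ups of $X$ with weights $(1,1)$, $(1,2)$, $(1,3)$ or $(2,3)$.*

In type 2 it is enough to take divisors whose components have linearly independent classes. These have finitely many numerical types (Section 2.4), so the formula is a finite computation for each pair $(S,C)$.

On smooth surfaces, $\mathbb Q$-divisors contribute only two constants.

**Theorem 1.4.** *Suppose that $S$ is smooth. Let $\check\alpha$ be the minimum of $\lambda(D)$ over the elementary divisors in $|-K_S|$. Then $\alpha(S,(1-\beta)C)=\min\{\check\alpha,\epsilon\}$, where*
$$\epsilon=\begin{cases}2/3&\text{if }d\in\{4,5\}\text{ and }C\text{ has a component of degree }d-3,\\ 4/5&\text{if }d=5\text{ and }C\text{ is singular with no component of degree }2,\\ 1&\text{otherwise.}\end{cases}$$

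For smooth $C$ this is the theorem of [Mar1, CM], now in every characteristic. Our proof does not use their computation. The next result shows what remains true when the boundary is not an integral divisor.

**Theorem 1.5.** *Let $C\equiv-K_S$ be an effective $\mathbb R$-divisor such that $(S,(1-\beta)C)$ is klt.*

1. *If $\alpha<1$, then $\alpha=\lambda(D)$ for a $\mathbb Q$-divisor $D$ whose components are rational curves of degree at most $\max\{9,\,1+\frac1{\beta(1-\alpha)}\}$.*
2. *Let $S=\mathbb P^2_{\mathbb C}$. For every $m$ there is a $\mathbb Q$-divisor $C$, with $(S,C)$ log canonical, such that for all small $\beta$ the invariant $\alpha$ is less than $1$ and is attained neither by $C$ nor by a divisor supported on curves of degree at most $m$.*

In characteristic zero, the existence of a divisor attaining $\alpha\le 1$ is a theorem of Birkar [Bir, Theorem 1.7]. We do not treat non-Gorenstein surfaces.

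Section 2 shows that every relevant divisor over $X$ is a non-klt place of an anticanonical curve. This controls the negative curves on the blow-up. For $\mathbb P^2$, a closely related statement is [ABB+, Theorem A.2], and log canonical places of nodal anticanonical curves are studied in [LXZ, Section 6] and [Pen]. Section 3 proves Theorem 1.3 by comparing each such divisor with simpler ones. Section 4 proves Theorem 1.4. Appendix A contains examples and the proof of Theorem 1.5(2).

## 2. Singularities of pairs and anticanonical curves

### 2.1. Divisors over a weak del Pezzo surface

The surface $X$ is smooth and rational, and $-K_X$ is nef and big. A smooth rational curve $Z\subset X$ has $\deg Z=Z^2+2$. We call it a **line** if its degree is $1$ and a **conic** if its degree is $2$, except on $\mathbb P^2$, where these words keep their usual meaning.

We use two standard facts about effective divisors on smooth surfaces. Both follow in any characteristic by repeated blow-up (compare [Mar1, Section 2.3.1]).

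- A pair has multiplicity at least $1$ at a point where it is not klt.
- If $Z\not\subset\operatorname{Supp}\Omega$ is smooth at $q$, then $Z+\Omega$ is log canonical at $q$ if and only if $(Z\cdot\Omega)_q\le1$.

Let $E$ be a prime divisor over $X$. Blowing up its successive centres $p=p_1,\dots,p_n$ gives $\pi\colon Y\to X$ with exceptional curves $E_1,\dots,E_n=E$. We call $n$ the **height** of $E$; curves on $X$ have height $0$. A point of an exceptional curve is **free** if it lies on no other exceptional curve.

For a divisor $G$ on $X$, we write $\widetilde G$ for its strict transform and define $G^Y$ by $K_Y+G^Y=\pi^*(K_X+G)$. By the first fact, $G^Y$ is effective whenever $G\ge0$ and $\operatorname{ord}_EG\ge A(E)$.

We say that $E$ has **weights** $(a,b)$, with $a\le b$ coprime, if it is the exceptional curve of a weighted blow-up $W\to X$ with these weights. Then $A(E)=a+b$ and the $E_i$ form a chain. In this chain $E$ has two neighbours if $a\ge2$. If $a=1<b$, it has one neighbour and $n=b$. Since $E^2=-\frac1{ab}$ on $W$, effective divisors without common components satisfy
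$$Z\cdot Z'\ge\frac{\operatorname{ord}_EZ\cdot\operatorname{ord}_EZ'}{ab}.\tag{2.1}$$

The following lemma is known; see [Kaw].

**Lemma 2.1.** *Let $(X,G)$ be log canonical, with $G\geq 0$. Suppose that $E$ is a log canonical place of height $n\ge1$, and that $E_1,\dots,E_{n-1}$ are not log canonical places. Then $E$ is given by a weighted blow-up.*

*Proof.* We must show that a non-free centre $p_j$ is never followed by a free centre $p_{j+1}$. Suppose it is, and let $m_i$ be the multiplicity of the strict transform of $G$ at $p_i$. Raising the coefficient of $E_j$ to $1$ destroys log canonicity at $p_{j+1}$, so $m_j>1$. The points $p_{j-1}$ and $p_j$ lie on the same curve $E_i$ for some $i\le j-2$. Hence $m_1\ge m_i\ge m_{j-1}+m_j>2$, which contradicts log canonicity. ∎

Put $\tau(E)=T(E)-A(E)$, and suppose that $\tau=\tau(E)>0$. Choose $D$ and $\gamma<1$ with $\gamma\operatorname{ord}_ED\ge A(E)$. From $-K_Y\equiv(\gamma D)^Y-(1-\gamma)\pi^*K_X$ we see that $-K_Y$ and $-K_Y-E$ are big.

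By the cone theorem, $\overline{NE}(Y)$ is therefore spanned by finitely many curves. They are negative curves, together with lines or fibres if $Y$ is $\mathbb P^2$ or a Hirzebruch surface. The class $-K_Y-(1+\tau)E$ lies on the boundary of this cone. So there is a $\mathbb Q$-divisor $D$ with $\operatorname{ord}_ED=T(E)$ such that $D^Y-(1+\tau)E$ is supported on such curves. We call $D$ **optimal** for $E$.

An optimal divisor has two simple properties. First,
$$B\in|-K_X|,\ \operatorname{Supp}B\subset\operatorname{Supp}D\quad\Longrightarrow\quad\operatorname{ord}_EB=T(E).\tag{2.2}$$
Otherwise $(D-tB)/(1-t)$ would have larger order for small $t>0$; this is the convexity argument of [Che]. Second, let $Z\neq E$ be a smooth rational curve on $Y$ that meets $E$ and has $Z^2=-m<0$. Since $D^Y\cdot Z=2-m$,
$$\operatorname{coeff}_ZD^Y\ge\frac{m-1+\tau}{m}.\tag{2.3}$$

**Lemma 2.2.** *Let $E$ have weights $(a,b)$. Let $R\subset X$ be an irreducible curve with $R^2>0$, and put $v=\operatorname{ord}_ER$. If $v^2\ge abR^2$, then $T(E)\le v\deg R/R^2$. The hypothesis $v^2\ge abR^2$ holds if $R$ is a component of an optimal divisor.*

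*Proof.* Write an effective anticanonical $\mathbb Q$-divisor as $eR+D'$ with $R\not\subset\operatorname{Supp}D'$. By (2.1),
$$\deg R\ge eR^2+\frac{v}{ab}\operatorname{ord}_ED'\ge\frac{R^2}{v}\,(ev+\operatorname{ord}_ED').$$
If $v^2<abR^2$, the strict transform of $R$ on $W$ is big, whereas that of an optimal divisor is not. ∎

### 2.2. Anticanonical curves

**Lemma 2.3.** *Let $V$ be a smooth rational surface and $\Theta\in|-K_V|$. Then $\Theta$ is connected, and every connected reduced curve strictly smaller than $\Theta$ is a tree of smooth rational curves with normal crossings. Consequently $\Theta$ is one of the following:*

- *reduced and irreducible, and then smooth, nodal or cuspidal;*
- *a reduced cycle of smooth rational curves;*
- *two smooth rational curves meeting at a tacnode, or three meeting at an ordinary triple point;*
- *non-reduced, and supported on a tree of smooth rational curves with normal crossings.*

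*Proof.* Connectedness follows from $H^1(K_V)=0$. If $0<\Theta'<\Theta$, then $h^1(\mathcal O_{\Theta'})=h^0(K_V+\Theta')=0$. The list follows because $p_a(\Theta)=1$. ∎

For a curve $Z\subset X$, the inequality $\tau(Z)>0$ means that $-K_X-Z$ is big. In that case $h^0(K_X+Z)=0$, so $Z$ is smooth and rational.

**Lemma 2.4.** *Let $Z\subset X$ be an irreducible curve.*

1. *$T(Z)$ is a fraction with numerator at most $6$. In particular, $\tau(Z)>0$ implies $\tau(Z)\ge\frac15$.*
2. *If $Z$ is smooth and rational with $\deg Z\le d-3$, then $\tau(Z)\ge\frac12$. If $d\ge2$ and $Z$ is a $(-2)$-curve meeting another one, then $\tau(Z)\ge\frac13$.*
3. *If $d\ge2$ and $Z$ is a line or a $(-2)$-curve meeting at least $4+\deg Z-d$ other $(-2)$-curves, then $|-K_X-2Z|\ne\emptyset$.*
4. *If $d\ge5$, some curve has $\tau\ge1$. If $d\ge7$ and $X\not\cong\mathbb P^1\times\mathbb P^1$, some curve has $\tau\ge2$.*
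5. *Every divisor of height $1$ has $\tau\ge\frac12$ if $d\ge5$, and $\tau\ge1$ if $d\ge6$.*

*Proof.* (1) We have $T(Z)=\deg M/(Z\cdot M)$ for an extremal nef class $M$. If $M^2=0$, we may take $M$ to be the class of a conic, and the numerator is $2$.

If $M^2>0$, the curves orthogonal to $M$ span $M^\perp$. Contract $(-1)$-curves orthogonal to $M$ until none is left. On the resulting weak del Pezzo surface $V$, the space $M^\perp$ is spanned by $(-2)$-curves, so we may take $M=-K_V$. Thus $T(Z)=K_V^2/j$ with $j=Z\cdot M$. The value $K_V^2=7$ is impossible, as such a surface has at most one $(-2)$-curve. If $K_V^2=8$, then $V=\mathbb F_2$ and $j$ is even. If $K_V^2=9$, then $3$ divides $j$.

(2), (3) Let $Z_1,\dots,Z_k$ be other $(-2)$-curves meeting $Z$. In the three respective situations, Riemann–Roch gives
$$\chi(-2K_X-3Z)=1+3(d-3-\deg Z),\qquad \chi(-3K_X-4Z-2Z_1)=6d-11,$$
$$\chi\big(-K_X-2Z-\textstyle\sum Z_i\big)\ge d-3-\deg Z+k.$$
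In each case $h^2=0$, because the Serre dual class has negative degree.

(4) If $5\le d\le7$, apply (3) to a line. The cases $\mathbb P^1\times\mathbb P^1$ and $\mathbb F_2$ are clear. Any other surface with $d\ge7$ is a blow-up of $\mathbb P^2$ in at most two points, and we take three times a line through them.

(5) We have $h^0(-2K_X)\ge16$ if $d\ge5$, and $h^0(-K_X)\ge7$ if $d\ge6$. This allows us to impose a point of multiplicity $5$, respectively $3$. ∎

**Lemma 2.5.** *Let $B\in|-K_X|$ be a cycle with components $B_1\neq B_2$ through $p$. Let $E$ be the weighted blow-up of $p$ with $\operatorname{ord}_EB_1=a$ and $\operatorname{ord}_EB_2=b$, in coordinates defining $B_1$ and $B_2$. If $\tau(E)>0$, then $\tau(B_1)>0$ or $\tau(B_2)>0$.*

*Proof.* Suppose not. Then the chains $B-B_1$ and $B-B_2$ are negative semi-definite, so $B'=B-B_1-B_2$ is negative definite. Let $r\ge1$ be the absolute value of its determinant, with $r=1$ if $B'=0$. Project $B_1$ and $B_2$ orthogonally to the components of $B'$. The projections have self-intersections $s_1,s_2\le0$.

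On $W$, the corresponding projections have intersection matrix
$$\begin{pmatrix}s_1-a/b&1/r\\1/r&s_2-b/a\end{pmatrix},$$
which is negative semi-definite. So the strict transform of $B$ on $W$ is not big. This contradicts $T(E)>a+b=\operatorname{ord}_EB$. ∎

### 2.3. Special divisors

A divisor $E$ of positive height is **special** if it is a log canonical place of a log canonical pair $(X,G)$, where $0\le G\equiv-\gamma K_X$ and $\gamma<1$. Then $A(E)\le\gamma T(E)$, so $\tau(E)>0$. Let
$$-(K_Y+E)=P+N$$
be the Zariski decomposition. The Riemann–Roch argument below is in the style of the theory of open surfaces [Miy]. It needs no vanishing theorem.

**Proposition 2.6.** *Let $E$ be special.*

1. *We have $E+N\le G^Y$. The support of $E+N$ is connected and contains every $E_i$.*
2. *We have $h^0(-K_Y-E)\ge P^2+P\cdot E>0$ and $\tau(E)\,P\cdot E\le P^2$.*
3. *If $\Theta\in|-K_Y|$ contains $E$, then $\operatorname{Supp}(E+N)\subsetneq\operatorname{Supp}\Theta$. In particular, $\operatorname{Supp}(E+N)$ is a tree with normal crossings.*

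*Proof.* (1) The class $-(K_Y+E)$ is the sum of $G^Y-E$ and a nef class, so $N\le G^Y-E$. Thus $E\not\subset\operatorname{Supp}N$, and the coefficients of $N$ are at most $1$.

If a curve $Z\ne E$ has $K_Y\cdot Z\ge0$ and meets $E+N$, then $P\cdot Z\ge0$ forces $Z\subset\operatorname{Supp}N$. This applies successively to all $E_i$ with $i<n$. A connected component $N'$ of $E+N$ not containing $E$ would therefore miss the exceptional locus. It would satisfy $0=P\cdot N'=\deg N'-N'^2>0$, which is absurd.

(2) Contract $(-1)$-curves in the support of $N$, and of its images, until none is left. We get a smooth surface $V$ on which $P_V=-(K_V+E_V+N_V)$ pulls back to $P$. Moreover $K_V$ is non-negative on the components of $N_V$.

Let $\Sigma$ be the reduced support of $E_V+N_V$. It is connected, so $p_a(\Sigma)\ge0$. Riemann–Roch gives
$$\chi(-K_V-\Sigma)=K_V\cdot(K_V+\Sigma)+p_a(\Sigma)\ge K_V\cdot(K_V+E_V+N_V)=P^2+P\cdot E.$$
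Also $h^2(-K_V-\Sigma)=h^0(2K_V+\Sigma)=0$, because $(2K_V+\Sigma)\cdot P_V=-2P^2-P\cdot E<0$. The log pullback of an anticanonical curve containing $\Sigma$ is at least $E+N$. This proves the first inequality. The second is $P\cdot(-K_Y-(1+\tau(E))E)\ge0$.

(3) We have $\Theta-E\ge N$. If their supports were equal, then $P^2=P\cdot(\Theta-E)=0$. Now apply Lemma 2.3. ∎

Fix $\Theta\in|-K_Y|$ containing $E$, and put $B=\pi_*\Theta\in|-K_X|$. The curve $B$ is singular at $p$, and $\Theta$ contains every $E_i$. A negative curve not contained in $\Theta$ has non-negative intersection with $-K_Y$. The genus formula then gives the following description.

**Corollary 2.7.** *A negative curve on $Y$ is one of the following:*

- *a component of $\Theta$;*
- *a line or a $(-2)$-curve of $X$ not passing through $p$;*
- *a $(-1)$-curve meeting $\Theta$ only once, transversally, at a free point of a curve $E_i$ that has coefficient $1$ in $\Theta$.*

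In the last case we call the image $R\subset X$ a **curvette** of $E_i$. If $E$ has weights $(a,b)$ and $E_i$ has weights $(a',b')$, then
$$\deg R=a'+b',\qquad R^2=a'b'-1,\qquad\operatorname{ord}_ER=\min\{ab',a'b\}.\tag{2.4}$$

### 2.4. The infimum is attained

Let $\mathcal V_m$ be the set of effective divisors $D\sim_{\mathbb Q}-K_X$ whose components have degree at most $m$ and linearly independent classes. Any effective anticanonical $\mathbb Q$-divisor with components of degree at most $m$ is a convex combination of members of $\mathcal V_m$ supported on it. Its value of $\lambda$ is at least the smallest of theirs.

By the Hodge index theorem, irreducible curves of degree at most $m$ lie in finitely many classes. So the coefficients of the divisors $D\in\mathcal V_m$ lie in a finite set, and $C+D$ is resolved by a bounded number of blow-ups. Only finitely many triples $(A(F),\operatorname{ord}_FC,\operatorname{ord}_FD)$ occur for curves $F$ on these resolutions. In particular, $\lambda$ takes finitely many values on $\mathcal V_m$.

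*Proof of Theorem 1.5(1).* Suppose that $\lambda(D_0)\le\lambda_0<1$, and put $\gamma=1-\beta(1-\lambda_0)$. Let $E$ be a log canonical place of $(1-\beta)C+\lambda(D_0)\beta D_0$ of smallest height. Then $A(E)\le\gamma T(E)$. An optimal divisor $D$ for $E$ satisfies $\lambda(D)\le\lambda(D_0)$.

If $E$ is a curve on $X$, all components of $D$ are rational of degree at most $9$. Otherwise $E$ is special, and it has weights $(a,b)$ by Lemma 2.1. By Corollary 2.7, the components of $D$ are rational, and those of degree greater than $9$ are curvettes. For such a curvette, Lemma 2.2 and (2.4) give
$$T(E)\le\frac{(a'+b')\min\{ab',a'b\}}{a'b'-1}\le\frac{a'b'}{a'b'-1}\,A(E).$$
Hence $a'b'\le\frac1{1-\gamma}$, and its degree satisfies $a'+b'\le1+\frac1{\beta(1-\lambda_0)}$.

Fixing $\lambda_0\in(\alpha,1)$, we see that $\alpha$ is the infimum of $\lambda$ on some $\mathcal V_m$, so it is attained. Now repeat the argument with $\lambda_0=\alpha$. ∎

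## 3. Dynamic α-invariant of Du Val del Pezzo surfaces

We return to $C\in|-K_X|$. If $\alpha=1$, then $\alpha=\lambda(C)$ and Theorem 1.3 is clear. So we assume that $\alpha<1$.

### 3.1. Critical divisors

Put $x=1-\beta$ and $y=\beta\alpha$. For a divisor $F$ over $X$, define the integer $c(F)=A(F)-\operatorname{ord}_FC$. By the definition of $\alpha$,
$$A(F)-x\operatorname{ord}_FC-yT(F)=(\beta-y)A(F)+x\,c(F)-y\,\tau(F)\ge0.\tag{3.1}$$
We call $F$ **critical** if equality holds. Critical divisors exist by Theorem 1.5(1), and they have $\tau>0$.

If $E$ is critical and $\operatorname{ord}_ED=T(E)$, then $\lambda(D)=\alpha$. In that case $G=xC+yD$ is log canonical, $E$ is one of its log canonical places, and all these places are critical. In particular, a critical divisor of positive height is special.

We say that $F$ **dominates** $E$ with factor $t>0$ if
$$tA(F)\le A(E),\qquad t\,c(F)\le c(E),\qquad t\,\tau(F)\ge\tau(E).$$
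The factor is $1$ unless stated otherwise. By (3.1), a divisor that dominates a critical divisor is critical. Note that a curve $Z\subset X$ has $A(Z)=1$ and $c(Z)\le1$, with $c(Z)\le0$ if $Z\subset C$.

**Lemma 3.1.** *If $E$ is critical of height $1$ or $2$, the components of any optimal divisor are smooth rational curves of degree at most $3$. If some curve on $X$ is critical, there are a critical divisor $F$ of height at most $1$ and an elementary divisor $D$ with $\operatorname{ord}_FD=T(F)$.*

*Proof.* Let $n\in\{1,2\}$. The case $Y=\mathbb F_1$ is clear, so we use Corollary 2.7. If $B$ is reduced and irreducible, then $\operatorname{ord}_EB\le n+1<T(E)$, so $B$ is not a component of the optimal divisor, by (2.2). Hence all components are smooth and rational. They become negative after at most two blow-ups, so their degree is at most $3$.

Now let $E\subset X$ be a critical curve. If $\deg E\le3$, any optimal divisor is elementary. Otherwise put $r=E^2\ge2$ and $m=\operatorname{ord}_EC$. Then $T(E)\le(r+2)/r\le2$. If $m=2$, we take $D=C$.

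If $m\le1$, choose $q\in E$ with $\operatorname{mult}_qC\ge2m$. This is possible because $(C-E)\cdot E=2$. As $\dim|E|\ge3$, some member of $|E|$ is singular at $q$. So the blow-up $F$ of $q$ has $T(F)\ge2T(E)$, and it dominates $E$ with factor $\frac12$. Apply the first part to $F$. ∎

A critical divisor $E$ of height $n$ is **minimal** if none of $E_1,\dots,E_{n-1}$ is critical and no divisor of height at most $\min\{2,n-1\}$ is critical. A critical divisor of smallest height is minimal.

From now on $E$ is minimal, $D$ is optimal for $E$, and $G=xC+yD$. We abbreviate $A(E),T(E),\tau(E),c(E)$ to $A,T,\tau,c$. If $n\ge1$, then $E$ has weights $(a,b)$ by Lemma 2.1.

**Lemma 3.2.** *Let $n\ge2$, and suppose that $\widetilde C+\widetilde D$ meets $E$ only at free points. Then it meets $E$ in at least one point, and in at least two points if $a=1$. The hypothesis holds when $n\ge3$.*

*Proof.* Since $(K_Y+G^Y)\cdot E=0$, we have $(G^Y-E)\cdot E=2$. Each point contributes at most $1$, by log canonicity. Each non-free point contributes less than $1$, by minimality. This gives the first assertion.

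By Lemma 2.3, a branch of an anticanonical curve is smooth or an ordinary cusp. So after three or more blow-ups it passes only through free points. Corollary 2.7 deals with the remaining components of $D$. ∎

### 3.2. Three blow-ups suffice

**Proposition 3.3.** *If $n\ge3$, one of the following holds.*

- **(A)** *The weights are $(2,3)$, and $C+D$ has a cuspidal component in $|-K_X|$ whose strict transform meets $E$.*
- **(B)** *The weights are $(1,3)$, $d\ge6$, and all components of $D$ are smooth rational curves of degree at most $3$.*

*Proof.* We have $b\ge3$. Choose $\Theta\in|-K_Y|$ so that the coefficient of $E$ is as large as possible, and let $B=\pi_*\Theta$.

**Case 1: $E$ has no curvette.**

Every component of $\widetilde D$ that meets $E$ lies in $\widetilde B$. If $a\ge2$, Lemma 3.2 gives a component of $C+D$ that lies in an anticanonical curve and has a singular branch whose strict transform meets $E$. By Lemma 2.3 this is (A).

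Suppose that $a=1$. Two branches of an anticanonical curve have contact at most $2$. So each of $\widetilde B$ and $\widetilde C$ has at most one branch meeting $E$. By Lemma 3.2, exactly one component $R$ of $D$ and one component $C_0$ of $C$ have strict transforms meeting $E$, and they meet it at different points. Thus $R\subset B$, $R\not\subset C$ and $C_0\not\subset B$. In particular $c\le1$.

The curve $\widetilde C_0$ is not negative, by Corollary 2.7, so it is nef. Intersecting it with $-K_Y-(1+\tau)E$ gives
$$\tau\le\deg C_0-b-1\le d-b-1.\tag{3.2}$$

If $B=R$, then (2.2) gives $T=\operatorname{ord}_EB\le b+1$, which is false. So all components of $B$ are smooth and rational. Put $r=R^2$. Since $\widetilde R^2<0$ and $r+2=R\cdot C\ge\operatorname{ord}_EC$, we have
$$b-1-c\le r\le b-1.$$
Hence $c\in\{0,1\}$. If $c=0$, then $C$ is singular at $p$, so in both cases $c(E_1)\le c$. Lemma 2.2 gives
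$$\tau\le\frac{2b}r-1.\tag{3.3}$$

*Case 1a: $b=3$.* The components of $D$ other than $R$ are smooth rational curves not passing through $p_3$. So they have degree at most $3$.

If $r=1$, then $c=1$ and $\deg R=3$. If moreover $d\le5$, then (3.2) gives $d=5$ and $\tau\le1$, so a curve dominates $E$ by Lemma 2.4(4). Hence $d\ge6$, and we are in (B).

Suppose that $r=2$. Write $D=eR+D'$, where $R\not\subset\operatorname{Supp}D'$. Then $e\ge\tau$ by (2.3), and $T-3e=\operatorname{ord}_ED'\le2\operatorname{mult}_pD'$. Replace $R$ by a member of $|R|$ that is singular at $p$. This gives
$$T(E_1)\ge2e+\frac{T-3e}2\ge2+\tau.$$
So $E_1$ dominates $E$, contradicting minimality.

*Case 1b: $b\ge4$.* Now $d\ge6$ by (3.2), so $\tau(E_1)\ge1$. If $c=0$, then $r=b-1$ and (3.3) gives $\tau\le A/3$. So $E_1$ dominates $E$ with factor $A/3$. Hence $c=1$.

If $\tau\le1$, then $E_1$ dominates $E$. So $\tau>1$ and $d\ge7$. If $\tau\le2$, then $E$ is dominated by a curve from Lemma 2.4(4), or by $E_1$ when $X=\mathbb P^1\times\mathbb P^1$. So $\tau>2$ and $d\ge b+4$.

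If $d=9$, then $r=4$ and $b\le5$, contradicting (3.3). Therefore $d=8$, $b=4$, $r=2$, $\tau\le3$ and $\deg C_0=8$. The Hodge index theorem gives $-K_X\equiv2R$, so $X$ is $\mathbb F_2$ or $\mathbb P^1\times\mathbb P^1$.

On $\mathbb F_2$ a fibre has $\tau=3$ and dominates $E$. On $\mathbb P^1\times\mathbb P^1$ the curve $C=C_0$ is irreducible. Some fibre meets it in a single point, namely a singular point or a ramification point. The blow-up $F$ of this point with weights $(1,2)$ along the fibre has $A(F)=3$, $c(F)\le1$ and $T(F)\ge6$. So $F$ dominates $E$. Thus Case 1b does not occur.

**Case 2: $E$ has a curvette $R$.** We derive a contradiction.

The coefficient of $E$ in $\Theta$ is $1$. By the choice of $\Theta$, we have $c\ge0$, and the restriction
$$H^0(Y,-K_Y-E)\longrightarrow H^0(E,\mathcal O_{\mathbb P^1}(2))\tag{3.4}$$
is injective. The sections in its image vanish on $E\cap\operatorname{Supp}N$. The support of $\Theta$ has normal crossings, since it has at least four components.

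**Step 1: $\Theta$ is a cycle, and it is the only member of $|-K_Y|$ containing $E$.**

Suppose that $N$ meets $E$ in only one point $q$. Then $a=1$ and $q=E\cap E_{b-1}$. By Proposition 2.6 and minimality, $N\cdot E<1$, so $P\cdot E=2-N\cdot E>1$. Then
$$2\ge h^0(-K_Y-E)\ge P^2+P\cdot E>1.$$
Hence $h^0(-K_Y-E)=2$ and $\tau\le P^2/(P\cdot E)<1$.

Some section in the image of (3.4) therefore vanishes twice at $q$. The corresponding anticanonical curve contains $2E_{b-1}$, so $\tau(E_{b-1})\ge1$. Moreover $b\,\widetilde C\cdot E\le\operatorname{ord}_EC\le b+1$, so $c(E_{b-1})=c-1+\widetilde C\cdot E\le c$. Thus $E_{b-1}$ dominates $E$, which is impossible.

So $N$ meets $E$ in two points, and $\Theta$ is unique by (3.4). A component $Z$ of coefficient $1$ satisfies $(\Theta-Z)\cdot Z=2$. Starting at $E$ and passing from neighbour to neighbour, we find that $\Theta$ is a reduced cycle.

In particular, $B$ has a node at $p$, and $E$ is a weighted blow-up with respect to its two branches. Also, $c=0$ if and only if $C=B$.

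**Step 2: $\tau\le1$ and $\tau\le A/5$.**

If $a\ge2$, Lemma 2.2 applied to $R$ gives $\tau\le(a+b)/(ab-1)$. Both bounds follow.

If $a=1$, then $N$ has a non-exceptional component meeting $E$, of self-intersection $-m$ say. Apply (2.3) to it and to $\widetilde R$:
$$\tau+\frac{m-1+\tau}m\le\widetilde D\cdot E\le\frac Tb=\frac{b+1+\tau}b.$$
Hence
$$\tau\le\frac{1/m+1/b}{1+1/m-1/b}\le\frac{b+1}{2b-1},$$
and both bounds follow again.

**Step 3: reduction to $2\le d\le4$.**

Suppose that $B$ is irreducible. Since $\tau>0$, Lemma 2.2 gives $abd>(a+b)^2$, so $d\ge5$. If $c\ge1$, a curve dominates $E$ by Lemma 2.4(4). If $c=0$, then $E_1$ dominates $E$ with factor $2A/5$ by Lemma 2.4(5). So $B$ is reducible.

By Lemmas 2.5 and 2.4(1), a component $\ell$ of $B$ through $p$ has $\tau(\ell)\ge\frac15$. Any component of $C$ with $\tau>0$ would dominate $E$ with factor $A$. Therefore
$$\tau(Z)\le0\quad\text{for every component }Z\text{ of }C.\tag{3.5}$$
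In particular $\ell\not\subset C$, so $C\ne B$ and $c\ge1$. Also $p\in C$, since otherwise $c=A$ and $\ell$ dominates $E$ with factor $A$. Thus $\deg\ell\ge1$. The big chain $B-\ell$ has positive degree, so $d\ge2$.

No curve dominates $E$ with factor $c$, so
$$c\,\tau(Z)<\tau\le1\quad\text{for every curve }Z\subset X.\tag{3.6}$$
By Lemma 2.4(3) and (4), it follows that $d\le4$ and that:

- for $d=4$ there are no $(-2)$-curves;
- for $d=3$ no two $(-2)$-curves meet;
- for $d=2$ each $(-2)$-curve meets at most one other.

A chain of degree $1$ consists of a line with $i$ and $j$ $(-2)$-curves on its two sides. It is big only if $\frac i{i+1}+\frac j{j+1}>1$, that is $ij\ge2$. A chain of degree $2$ without $(-2)$-curves is not big.

Applying this to $B-\ell$, we find that $\deg\ell=1$ in all cases. For $d=3$, the chain $B-\ell$ contains a $(-2)$-curve. For $d=2$, it contains two adjacent $(-2)$-curves, and both its ends are $(-2)$-curves. Now Lemma 2.4(2) and (3.6) give
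$$\tau>\frac c3,\qquad c\le2,\qquad c=1\ \text{ if }d\ge3.\tag{3.7}$$

**Step 4: the contradiction.**

Let $B_1$ and $B_2$ be the components of $B$ through $p$, with orders $a$ and $b$ along $E$. Since $\ell\cdot C=1$, inequality (2.1) gives $\operatorname{ord}_E\ell\le c\le2$. As $b\ge3$, we have $\ell=B_1$ and $a\le c$.

Suppose that $B_2\not\subset C$. Then $B_2$ is not a $(-2)$-curve, because $p\in C$. So $d\ge3$ and $a=c=1$. By (2.1), $\deg B_2\ge\operatorname{ord}_EC=b\ge3$. Hence $d=4$, $B=B_1+B_2$ and $B_2^2=1$. On $W$ we get $B_1^2=-1-\frac1b$, $B_2^2=1-b$ and $B_1\cdot B_2=1$. This is negative definite, contradicting $\tau>0$.

So $B_2\subset C$. The chain $\Phi=B-B_2$ is not big, by (3.5), so it is negative semi-definite. It moves, because $C\neq B$. Its moving part is nef and is a union of subchains, so $\deg\Phi\ge2$ by the genus formula. As $\Phi^2=\deg\Phi-2$, we get $\Phi^2=0$, and $\Phi$ is orthogonal to all its components.

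Thus $\Phi=\Phi_0+\dots+\Phi_j$, where $\Phi_0$ and $\Phi_j=B_1$ are lines and the other components are $(-2)$-curves. Moreover $B_2^2=d-4$, and Step 3 shows that $j=5-d$.

Put $u=b/a$ and $s=u+j>2$. On $W$ we have $B_1^2=-1-\frac1u$ and $B_2^2=1-s$. Consider the following effective divisor on $W$:
$$M=\frac1{s-1}B_2+\sum_{i=0}^j\frac{s-i}s\,\Phi_i.$$
It is orthogonal to $B_2,\Phi_1,\dots,\Phi_j$, and
$$M\cdot\Phi_0=\frac1{s-1}-\frac1s,\qquad M\cdot E=\frac1a\Big(\frac1{s-1}+\frac1s\Big).$$
So $M$ is nef. The divisor $B_2+\Phi-\tau E$ is pseudo-effective on $W$. Intersecting it with $M$ gives
$$\tau\le\frac a{2s-1}<\frac a3\le\frac c3,$$
which contradicts (3.7). ∎

### 3.3. Proof of Theorem 1.3

The second formula follows from Proposition 3.3, since divisors of height $1$ and $2$ have weights $(1,1)$ and $(1,2)$. For the first formula, Lemma 3.1 covers $n\le2$, and in case (B) the divisor $D$ is elementary.

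In case (A), let $B$ be the cuspidal curve and take $\Theta=B^Y=\widetilde B+E_1+E_2+2E$. If $B\not\subset\operatorname{Supp}D$, then Corollary 2.7 and (2.4) show that $D$ is elementary.

Otherwise $d-6=\widetilde B^2<0$, and (2.2) gives $T=\operatorname{ord}_EB=6$. So $\tau=1$ and $\lambda(B)=\alpha$. The curve $B$ is elementary if $B=C$ or $d\le3$. Suppose that $B\ne C$ and $d\in\{4,5\}$. Then $\operatorname{ord}_EC\le B\cdot C=d$, so $c\ge5-d$.

If $d=5$, then $E_1$ dominates $E$ with factor $2$. Indeed $\tau(E_1)\ge\frac12$, and $c$ is at least $5$, $2$ or $0$ according as $\operatorname{mult}_pC$ is $0$, $1$ or larger. So $d=4$. By Lemma 2.4(2), a line dominates $E$ with factor $2$ unless $c=1$. Hence $\operatorname{ord}_EC=4$. Then $C$ is singular at $p$, and $B$ is elementary of type 3. ∎

**Remark 3.4.** In each case we found a critical divisor $E$ of height at most $3$ and an elementary divisor of order $T(E)$ along it.

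## 4. Smooth del Pezzo surfaces

Let $S=X$ be smooth. Lemma 2.4(2) and (5) give $\alpha\le\epsilon$. To prove Theorem 1.4, we may assume that $\alpha<1$. We must then show that $\alpha\ge\epsilon$, or that $\alpha$ is attained by an elementary member of $|-K_S|$.

### 4.1. Degrees 9, 8 and 7

The irreducible curves of degree at most $3$ have the following classes:

- on $\mathbb P^2$, a line;
- on $\mathbb P^1\times\mathbb P^1$, the two fibres;
- on $\mathbb F_1$, the negative section, a fibre, and their sum;
- for $d=7$, the six subchains of the chain of three lines.

In a suitable basis of $\operatorname{Pic}S$, these are vectors of zeros and ones in which the ones are consecutive. Such vectors form a totally unimodular matrix. So every member of $\mathcal V_3$ is integral, and Theorem 1.3 gives $\alpha=\check\alpha$.

### 4.2. Degree 6

Write $\operatorname{Pic}S=\langle h,e_1,e_2,e_3\rangle$ as usual. The irreducible curves of degree at most $3$ have classes
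$$e_i,\qquad h-\sum_{i\in I}e_i\ \ (|I|\le2),\qquad h'=2h-e_1-e_2-e_3.$$
Take $E$ and an elementary divisor $D$ as in Remark 3.4. We may assume that $D\in\mathcal V_3$ and that $D$ is not integral.

Since $h+h'=-K_S$, the divisor $D$ does not involve both $h$ and $h'$. By symmetry we may assume that it does not involve $h'$. Among the other classes, the only rational basis that is not a lattice basis consists of $h$ and the three classes $h-e_i-e_j$. Indeed, the only non-unimodular simplices with vertices in a cube of dimension at most $3$ are the two regular tetrahedra, and the vertex $I=\{1,2,3\}$ is excluded. Hence
$$D=\tfrac32\Gamma+\tfrac12(\ell_1+\ell_2+\ell_3),\qquad\Gamma\in|h|,$$
where the $\ell_i$ are disjoint lines. Its support has normal crossings.

If $E$ is a curve, then $E=\Gamma$ and $m=\operatorname{ord}_\Gamma C\le1$. Choose a point $q$ with $\operatorname{mult}_qC\ge2m$. The fibres through $q$ of the three conic bundles add up to an elementary anticanonical curve with a triple point. This curve attains $\alpha$.

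Otherwise $E$ has weights with $a\le b\le3a$. The net $|h'|$ has a member $\Gamma'$ with $\operatorname{ord}_E\Gamma'\ge\min\{b,2a\}$. Then
$$\operatorname{ord}_E(\Gamma+\Gamma')-\operatorname{ord}_ED\ge\min\{b,2a\}-\tfrac12(a+b)\ge0.$$
So $\Gamma+\Gamma'$ attains $\alpha$.

### 4.3. Degrees at most 5

Let $E$ be minimal and $D$ optimal. Case (B) does not occur. In case (A), Lemma 2.2 gives $T=6$, so the cuspidal curve attains $\alpha$; it is elementary by Section 3.3. Hence we may assume that $n\le2$.

We use the following observation.

$(*)$ *If $d\in\{4,5\}$ and a point lies on at least $6-d$ lines, then some member of $|-K_S|$ has a triple point there.*

Indeed, $|-K_S-\ell_1-\ell_2|$ is a pencil if $d=4$ and the two lines meet, while $\dim|-K_S-\ell|=3$ if $d=5$. Such a member has at least three components counted with multiplicity, so it is elementary.

**Case 1: $n=0$.** Let $Z$ be any curve with $\tau(Z)>0$, and put $M=-K_S-Z$. If $M\cdot\ell<0$ for a line $\ell$, then $p_a(Z+\ell)\ge1$. So $\ell-M=K_S+Z+\ell$ is effective, contradicting the bigness of $M$. Hence $M$ is nef, with $M\cdot Z=2$ and $M^2=\deg M-2>0$. Therefore
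$$d-\deg Z\ge3,\qquad T(Z)\le\tfrac12(d-\deg Z).\tag{4.1}$$

Apply this to $E$. If $d=5$ and $E$ is a line, then $T=2$ is attained by $2E$ plus the three lines meeting $E$. Otherwise $\deg E=d-3$ and $T=\frac32$. If $E\subset C$, then $\alpha=\frac23=\epsilon$. If not, then $\alpha=\frac2{3\beta}$, and this is attained by any curve from $(*)$.

**Case 2: $n=2$, and a line $\ell$ passes through $p_1$ and $p_2$.** No anticanonical curve has a cusp on $\ell$. So Lemmas 3.1 and 3.2 give another component $R$ of $C+D$ with a branch tangent to $\ell$ at $p$.

Suppose that $R$ lies in some $B'\in|-K_S|$, where we take $B'=C$ if $R\subset C$. Since $B'\cdot\ell=1$, we have $\ell\subset B'$. So $B'=\ell+R$ is tacnodal, and $R^2=d-3$. The curves $\widetilde\ell$, $\widetilde R$ and $E_1$ are disjoint and negative. Hence $T=\operatorname{ord}_EB'=4$, and the elementary curve $B'$ attains $\alpha$.

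Otherwise $R$ is a curvette of $E$ for every choice of $\Theta$. So all anticanonical curves have order at most $3$ along $E$. As $\dim|-K_S-\ell|\ge d-2$, this forces $d\le3$. By (4.1), no curve has $\tau>0$, so $B$ is reduced. It is singular at $p$, contains $\ell$ and has order $3$. So it is a cycle with a node at $p$. This contradicts Lemma 2.5.

**Case 3: the remaining divisors of height $1$ or $2$.** Let $l$ be the number of lines through $p$. Let $k$ be the number of conics through $p_1$ and $p_2$, with $k=0$ if $n=1$.

A curve $Z\subset Y$ with $K_Y\cdot Z\ge0$ meets the exceptional locus, so it lies in $\operatorname{Supp}N$. By Proposition 2.6(3), it is $E_1$ or the strict transform of a smooth rational curve. In the latter case it is one of our $l$ lines or $k$ conics. All these are $(-2)$-curves, so $Y$ is a weak del Pezzo surface of degree $d-n$.

The $l+k$ lines and conics are components of both $B$ and $D$. If $l+k\ge3$ or $k\ge2$, they do not have normal crossings, so they make up $B$. Then $B$ is elementary and attains $\alpha$, by (2.2). So we assume that $l+k\le2$ and $k\le1$.

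Let $N'\le N$ be the combination of $(-2)$-curves for which $E+N'$ is orthogonal to all $(-2)$-curves. A $(-1)$-curve on which $-(K_Y+E+N')$ is negative would lie in $\operatorname{Supp}N$ and meet the connected curve $\operatorname{Supp}(E+N')$ at least twice. This contradicts Proposition 2.6(3). So $N=N'$, and
$$1+\tau\le\frac{-K_Y\cdot P}{P\cdot E}=\frac{d-n-1}{2-N\cdot E},\qquad N\cdot E=\begin{cases}\frac l2&\text{if }n=1,\\[2pt] \frac2{4-l}+\frac k2&\text{if }n=2.\end{cases}$$
For $d\le3$ this contradicts $\tau>0$. For $d=4,5$, the bound on $1+\tau$ is given in Table 1.

| $(n,l,k)$ | $(1,0,0)$ | $(1,1,0)$ | $(1,2,0)$ | $(2,0,0)$ | $(2,1,0)$ | $(2,2,0)$ | $(2,0,1)$ | $(2,1,1)$ |
|---|---|---|---|---|---|---|---|---|
| $d=4$ | $1$ | $4/3$ | $2$ | $2/3$ | $3/4$ | $1$ | $1$ | $6/5$ |
| $d=5$ | $3/2$ | $2$ | $3$ | $4/3$ | $3/2$ | $2$ | $2$ | $12/5$ |

*Table 1. Upper bounds for $1+\tau$.*

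The entry $12/5$ improves to $2$ by Lemma 2.4(1), applied on $Y$. The entry $3$ also improves to $2$, because some contraction $S\to\mathbb P^2$ is an isomorphism near $p$. So $\tau\le1$.

If $c<0$, then $C$ attains $\alpha$. If $n=1$ and $l\ge6-d$, a curve from $(*)$ attains $\alpha$. Suppose that neither holds.

For $d=4$, we have $l=1$ and $\tau\le\frac13$. Either the line through $p$ lies in $C$, or $\operatorname{mult}_pC\le1$ and $c\ge1$. In both cases this line dominates $E$, a contradiction.

For $d=5$, any line dominates $E$ unless $c=0$. So $c=0$, and $C$ is singular at $p$. Suppose that $n=2$. If $l\ge1$ or $k=0$, then $E_1$ dominates $E$. If $k=1$, the conic lies in $C$ by (2.1), and it dominates $E$ with factor $2$. So $n=1$, $l=0$ and $T=\frac52$. Hence $\alpha=\frac45\ge\epsilon$. This proves Theorem 1.4. ∎

## Appendix A. Examples and numerical data

### A.1. The plane and the quadric cone

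On $\mathbb P^2$ it is enough to test $C$ and the triple lines. Table 2 lists the results; its first row is from [Mar1]. All four pairs of weights in Theorem 1.3 occur.

| $C$ | klt range | $\alpha(\mathbb P^2,(1-\beta)C)$ |
|---|---|---|
| smooth | all $\beta$ | $\min\{1,\frac{1+3\beta}{9\beta},\frac1{3\beta}\}$ |
| irreducible nodal | all $\beta$ | $\min\{\frac12,\frac1{3\beta}\}$ |
| conic and secant line, or triangle | all $\beta$ | $\frac13$ |
| cuspidal | $\beta>\frac16$ | $\min\{\frac{6\beta-1}{9\beta},\frac1{3\beta}\}$ |
| conic and tangent line | $\beta>\frac14$ | $\min\{\frac{4\beta-1}{6\beta},\frac13\}$ |
| three concurrent lines | $\beta>\frac13$ | $\min\{\frac{3\beta-1}{3\beta},\frac13\}$ |
| double line and another line | $\beta>\frac12$ | $\frac{2\beta-1}{3\beta}$ |
| triple line | $\beta>\frac23$ | $\frac{3\beta-2}{3\beta}$ |

*Table 2. Plane cubics.*

On the quadric cone it is enough to test $C$ and four times a ruling. For smooth $C$ this gives $\alpha=\min\{1,\frac{1+2\beta}{8\beta},\frac1{4\beta}\}$.

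### A.2. Cuspidal curves of degree 4 are needed

Let $S\subset\mathbb P^4_{\mathbb C}$ be a smooth quartic del Pezzo surface. Let $C$ be a general hyperplane section singular at a general point $p$. Then $C$ is irreducible and nodal. Its hyperplane contains no intersection point of two lines, and no vertex of the five quadric cones containing $S$. We claim that
$$\alpha(S,(1-\beta)C)=\begin{cases}1&\text{for }0<\beta\le\frac12,\\[2pt] \frac{1+4\beta}{6\beta}&\text{for }\frac12\le\beta\le\frac34,\\[2pt] \frac2{3\beta}&\text{for }\frac34\le\beta\le1.\end{cases}$$

If two conics form a tacnodal hyperplane section, their common tangent line passes through one of the five vertices. So $C$ has order at most $1$ along the divisor of weights $(1,2)$ at such a tacnode. In particular $p$ is not such a tacnode. The pencil of sections singular at $p$ has a member that is not nodal at $p$, and this member must be cuspidal. It gives the upper bound $\frac{1+4\beta}{6\beta}$. A line gives the upper bound $\frac2{3\beta}$.

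By Section 4.3, a minimal divisor of positive height has $\tau=1$. It lies over a triple point, tacnode or cusp of an anticanonical curve. Our choice of $C$ gives $c\ge2$ except for cusps at $p$, and a line dominates with factor $2$ whenever $c\ge2$. This proves the claim.

For $\frac12<\beta<\frac34$, every minimal divisor thus has weights $(2,3)$. If $D$ is elementary of type 1 or 2, all branches of $C+D$ are smooth. So $\lambda(D)$ is computed by a curve or by a divisor of weights $(1,b)$. If that divisor were critical, there would be a minimal divisor of the same kind. Hence $\lambda(D)>\alpha$, and type 3 cannot be removed from Definition 1.2.

### A.3. Proof of Theorem 1.5(2)

Let $f_j$ be the Fibonacci numbers. For odd $j\ge5$ there is a rational unicuspidal curve $R\in|\mathcal O_{\mathbb P^2}(e)|$, where $e=f_j$, whose cusp has the single Puiseux pair $(a,b)=(f_{j-2},f_{j+2})$ [FLMN]. We have $a+b=3e$ and $ab=e^2+1$. Choose $j$ with $3e>m$.

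Let $W\to\mathbb P^2$ be the weighted blow-up of the cusp, with exceptional curve $E$ and $\operatorname{ord}_ER=ab$. The strict transform $R_W$ has $R_W^2=-1$. So $\overline{NE}(W)$ is spanned by $E$ and $R_W$. Hence $T(E)=3ab/e>A(E)$, and only $\frac3eR$ attains $T(E)$.

The class $-(K_W+E)$ is zero on $R_W$ and positive on $E$. It is semiample, because $(W,(1-t)E)$ is klt and log Fano for small $t>0$. By Bertini's theorem, $(W,E+C_W)$ is purely log terminal for a general effective $C_W\sim_{\mathbb Q}-(K_W+E)$ with small coefficients.

Let $C$ be the image of $C_W$. Then $(\mathbb P^2,C)$ is log canonical, and $E$ is its only log canonical place. For every $\beta$ we have $\lambda(C)=1$ and $\alpha\le A(E)/T(E)<1$.

Now let $D\in\mathcal V_m$, and consider the resolutions from Section 2.4. There are constants $c_0,c_1>0$, independent of $D$, such that every curve $F\ne E$ on them has $A(F)-\operatorname{ord}_FC\ge c_0$ and $\operatorname{ord}_FD\le c_1$. If $\beta<c_0/c_1$, these curves give thresholds greater than $1$. The divisor $E$ gives $A(E)/\operatorname{ord}_ED>A(E)/T(E)$. So $\lambda(D)>\alpha$. By convexity, the same holds for every divisor supported on curves of degree at most $m$. ∎
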